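# Tsen's theorem and the Hasse–Minkowski principle for Laurent series fields in several variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be a $C_i$ field of characteristic $0$. We prove that $k((x_1,\dots,x_n))$ satisfies the condition $C_{i+n}$ outside a set of infinite codimension. The result holds in every polynomial family of forms, however singular, and the exponent is optimal. When $k$ is formally real, we also construct, over a finite extension of $k((x_1,x_2,x_3))$ and over the function field of a surface over $k((t))$, anisotropic quadratic forms of every dimension $\geq 3$ that are isotropic at every discrete valuation.

**MSC classes:** 11E04, 11E76, 12G05, 13J05, 14G05, 14G12, 14P25.

**Keywords:** $C_i$ fields, Laurent series fields in several variables, quadratic forms, local-global principle, real curves.

## 1. Introduction

A field is $C_i$ if every form of degree $d$ in more than $d^i$ variables over it is isotropic, that is, has a non-trivial zero. This is the Diophantine counterpart of a vanishing theorem in Galois cohomology. In the same way, the Hasse–Minkowski theorem is the Diophantine counterpart of the Brauer–Hasse–Noether theorem.

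Izquierdo [Iz] proved vanishing theorems for finite extensions of $k((x_1,\dots,x_n))(y_1,\dots,y_l)$, and Brauer–Hasse–Noether sequences for finite extensions of $k((x_1,x_2))$. This article studies the two corresponding Diophantine questions.

The first is whether $k((x_1,\dots,x_n))$ is $C_{i+n}$ when $k$ is $C_i$. The analogue for $k(x_1,\dots,x_n)$ is due to Tsen, Lang and Nagata ([La1], [Na]), and the case $n=1$ is Greenberg's theorem [Gr]. For $n=2$, Weierstrass preparation handles diagonal forms [CDLR]. Gambardella and Kartas [GK] give recent transfer results for valued fields. The difficulty for $n\geq 2$ is that zeros of the polynomial truncations of a form may vanish at the origin to higher and higher order, so that nothing survives in the limit.

The second is whether a quadratic form that is isotropic over all completions is isotropic. For function fields of curves over $k((t))$, Colliot-Thélène, Parimala and Suresh [CPS] proved this in dimension $\geq 3$; see [BGG] for a recent refinement. Hu [Hu] proved it in dimensions $3$ and $4$ for two-dimensional local rings. Auel and Suresh [AS] gave counterexamples of dimension $2^r$ over complex function fields in $r\geq 2$ variables. One might hope that, over a complete base, the principle survives for forms of large enough dimension. We show that it does not.

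### Organization of the article and main results

Section 2 proves an abstract transfer theorem from polynomials to power series (theorem 2.2) and applies it to various base fields. The main application is the following.

**Theorem A** (theorem 2.3). *Let $k$ be a $C_i$ field of characteristic $0$ and let $R=k[[x_1,\dots,x_n]]$. Let $F_1,\dots,F_r$ be forms of degree $d$ in $M>rd^{i+n}$ variables, with coefficients in $k[x_1,\dots,x_n,z_1,\dots,z_m]$. Call $z\in R^m$ exceptional if, after substituting $z$, the forms have no common non-trivial zero over $R$.*

*(i) For every $N$, the classes modulo $(x_1,\dots,x_n)^N$ of the exceptional $z$ lie in a Zariski closed set of codimension at least $N$.*

*(ii) Fix the terms of $z$ of degree $<N$ arbitrarily. If its terms of degree $N$ avoid a certain hypersurface, then $z$ is not exceptional, whatever its higher terms are.*

This falls short of the full $C_{i+n}$ property, which asks for the exceptional set to be empty. I do not prove that.

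Section 3 answers the second question.

**Theorem B** (propositions 3.2 and 3.5). *Let $k$ be a formally real field, for instance $\mathbb Q$. Let $K$ be obtained from $k((t))(x,u)$, or from the Laurent series field $k((t,a,b))$ with $x=a/t$ and $u=b/t$, by adjoining square roots of*
$$x^3-x\qquad\text{and}\qquad u\big((u-1)^2-t\big).$$
*For every $N\geq 1$, the quadratic form*
$$q_N=X_1^2+\dots+X_N^2-x(Y^2-uZ^2)$$
*is anisotropic over $K$, and it is isotropic over the completion of $K$ at every discrete valuation.*

So the theorems of [CPS] and [Hu] do not extend to the next dimension, even for forms in arbitrarily many variables.

### Some general notations

All fields have characteristic $0$. Discrete valuations have value group $\mathbb Z$. The residue field of a prime ideal $\mathfrak p$ is $\kappa(\mathfrak p)$. The Brauer class of a quaternion algebra is written $(f,g)$.

## 2. Tsen's theorem outside a set of infinite codimension

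### 2.1. An abstract transfer theorem

Let $k$ be a field. Write $x=(x_1,\dots,x_n)$ and $R=k[[x]]$, with maximal ideal $\mathfrak m$. Fix a finite system $F=(F_1,\dots,F_r)$, where
$$F_j\in k[x,z_1,\dots,z_m,X_1,\dots,X_M]$$
is homogeneous of degree $d_j$ in $X$. We call $z\in R^m$ *exceptional* if $F(x,z,X)=0$ has no solution in $R^M\setminus\{0\}$.

Let $J_N$ be the affine space of $m$-tuples of polynomials in $x$ of degree $<N$. Let $H_N$ be the affine space of $m$-tuples of homogeneous polynomials of degree $N$. Thus $J_{N+1}=J_N\times H_N$. Let $j_N:R^m\to J_N(k)$ be the truncation map.

**Lemma 2.1.** *Let $Z\to T$ be a morphism of $k$-schemes of finite type, with $T$ integral. There is a dense open $U\subset T$ whose preimage in $Z$ is, as a set, a finite union of locally closed subschemes smooth over $U$.*

*Proof.* The field $k(T)$ is perfect. By noetherian induction, the generic fibre is therefore a finite union of smooth locally closed subschemes. These spread out to subschemes of $Z$ that are smooth over a dense open of $T$. The complement of their union is constructible and misses the generic fibre. By Chevalley's theorem, its image misses a dense open of $T$. ∎

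**Theorem 2.2.** *Assume the following:*

*(H) For every $N$ there is an integer $e$ such that, for every $p\in J_{N+1}(k)$, the system $F(x,p,X)=0$ has a non-zero solution in polynomials of $k[x]$ of degree $\le e$.*

*Then:*

*(i) For every integral closed subscheme $S\subset J_N$, there is a dense open $U\subset S\times H_N$ such that no $z\in R^m$ with $j_{N+1}(z)\in U(k)$ is exceptional.*

*(ii) The Zariski closure $\Sigma_N\subset J_N$ of the set of truncations of exceptional elements has codimension at least $N$.*

The idea is to regard a power series as a polynomial of degree $N$ whose top coefficients are themselves power series. We treat these coefficients as constants, solve the equations in a second set of variables $\xi$, and only then set $\xi=x$.

*Proof.* (i) Put $T=S\times H_N$. To a point $\tau=(p,(c_\alpha)_{|\alpha|=N})$ of $T$, attach the tuple of polynomials
$$z_\tau(\xi)=p(\xi)+\sum_{|\alpha|=N}c_\alpha\xi^\alpha$$
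in new variables $\xi=(\xi_1,\dots,\xi_n)$. Take $e$ as in (H), and let $V$ be the affine space of $M$-tuples of polynomials in $\xi$ of degree $\le e$. Let $Z\subset T\times(V\setminus\{0\})$ be the closed subscheme of pairs $(\tau,s)$ such that
$$F(\xi,z_\tau(\xi),s(\xi))=0\quad\text{identically in }\xi.$$
Choose $U\subset T$ by lemma 2.1.

Let $z\in R^m$ be such that $\tau_0=j_{N+1}(z)$ lies in $U(k)$. Write
$$z=p(x)+\sum_{|\alpha|=N}c_\alpha(x)x^\alpha,\qquad p=j_N(z),\quad c_\alpha(x)\in R^m.$$
Then $\tau=(p,(c_\alpha(x)))$ is an $R$-point of $T$ that reduces to $\tau_0$ modulo $\mathfrak m$. Hence it is an $R$-point of $U$.

By (H), there is a $k$-point $(\tau_0,s_0)$ of $Z$. It lies on a subscheme $Z'\subset Z$ that is smooth over $U$. By Hensel's lemma, it lifts to a point $(\tau,s)\in Z'(R)$. We thus have a non-zero $s\in R[\xi]^M$ with
$$F\Big(\xi,\ p(\xi)+\sum_\alpha c_\alpha(x)\xi^\alpha,\ s(\xi)\Big)=0\quad\text{in }R[\xi].\tag{1}$$

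The vector $s(x)$ could be zero, so we argue as in the Lang–Nishimura lemma. Substitute $\xi=x+\eta$ and expand $s=\sum_\beta s_\beta\eta^\beta$ with $s_\beta\in R^M$. Let $\beta$ be lexicographically least with $s_\beta\neq0$. The coefficient of $\eta^{d_j\beta}$ in the $j$-th equation of (1) is $F_j(x,z,s_\beta)$. Hence $s_\beta$ is a non-zero solution, and $z$ is not exceptional.

(ii) We use induction on $N$, the case $N=0$ being trivial. Apply (i) to each irreducible component $S$ of $\Sigma_N$, obtaining an open set $U_S$. Then $\Sigma_{N+1}$ is contained in the union of the closed sets $(S\times H_N)\setminus U_S$. Each of these has codimension at least $N+1$. ∎

Hensel's lemma is applied here to a stratum of the space of solutions, not to the equations $F=0$. This is why no smoothness assumption on $F$ is needed.

### 2.2. Applications

#### 2.2.1. $C_i$ base fields

**Theorem 2.3.** *Assume that $k$ is $C_i$, that all the $d_j$ equal $d$, and that $M>rd^{i+n}$. Then (H) holds, and hence so does theorem A.*

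*Proof.* We use the classical count of Tsen. There is an integer $c$, depending only on $F$ and $N$, such that the coefficients of $F(x,p,X)$ have degree $\le c$ for all $p\in J_{N+1}(k)$.

Substitute for the $X_j$ unknown polynomials of degree $\le e$. This gives at most $r\binom{de+c+n}{n}$ forms of degree $d$ over $k$, in $M\binom{e+n}{n}$ unknowns. For $e$ large,
$$M\binom{e+n}{n}>d^i\,r\binom{de+c+n}{n}.$$
By the theorem of Lang and Nagata, $\rho$ forms of degree $d$ in more than $\rho d^i$ variables over a $C_i$ field have a common non-trivial zero. This proves (H).

Part (i) of theorem A is now theorem 2.2(ii). Part (ii) is theorem 2.2(i) with $S$ a point. ∎

**Remark 2.4.** The bound is optimal. Let $g$ be an anisotropic form of degree $d$ in $d^i$ variables over $k$, if there is one. The form
$$\sum_{\alpha\in\{0,\dots,d-1\}^n}(1+x_1z_\alpha)\,x^\alpha g(X_\alpha),$$
in disjoint blocks $X_\alpha$, has $d^{i+n}$ variables. It is anisotropic for every $z$, because the lexicographic valuations of its non-zero summands are distinct modulo $d$.

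**Corollary 2.5.** *Keep the assumptions of theorem 2.3, and let $z\in R^m$. Assume that, for some $N$, the coefficients of the terms of $z$ of degree $N$ are algebraically independent over the field $k_0$ generated by the coefficients of $F$ and of $j_N(z)$. Then $z$ is not exceptional.*

*Proof.* Take $S=\{j_N(z)\}$ in the proof of theorem 2.2. The morphism $Z\to T$ is defined over $k_0$, so $U$ can be chosen over $k_0$. It then contains $j_{N+1}(z)$. ∎

#### 2.2.2. Finitely generated extensions

Let $y=(y_1,\dots,y_l)$ be further variables. Let $P\in k[x,z,y][\theta]$ be monic of degree $\delta\geq1$ in $\theta$. Let $f$ be a form of degree $d$ in $M$ variables with coefficients in $k[x,z,y,\theta]$. Up to a scalar, every form over a finite extension of $k((x))(y)$ arises from such a pair $(P,f)$ by substituting some $z\in R^m$.

**Corollary 2.6.** *Assume that $k$ is $C_i$ and that $M>d^{i+n+l}$. The set of $z\in R^m$ for which $f$ has no non-trivial zero over $k((x))(y)[\theta]/(P)$ satisfies both conclusions of theorem A.*

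*Proof.* Look for a zero whose coordinates lie in $R[y,\theta]$ and have degree $\le e$ in $y$ and $<\delta$ in $\theta$. Reduce modulo $P$. This gives at most $\delta\binom{de+c+l}{l}$ forms of degree $d$ over $k[x,z]$, in $M\delta\binom{e+l}{l}$ variables, with $c$ independent of $e$. For $e$ large, theorem 2.3 applies to this system. ∎

#### 2.2.3. Real closed base fields

Over a real closed field, $\rho$ forms of odd degree in more than $\rho$ variables have a common non-trivial zero [La2]. The proof of theorem 2.3 therefore also gives:

**Corollary 2.7.** *The conclusions of theorem A hold if $k$ is real closed, $d$ is odd and $M>rd^n$.*

## 3. Failure of the Hasse–Minkowski principle

### 3.1. The construction

Let $k$ be formally real. From now on $x$ and $y$ denote single variables. Set
$$A=k[[t]][u,w]\big/\big(w^2-u((u-1)^2-t)\big),\qquad B=k[x,y]\big/(y^2-x^3+x),$$
and $C=A\otimes_kB$. Let $\hat A$ and $\hat C$ be the $t$-adic completions of $A$ and $C$.

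The ring $A_0=A/tA$ is the ring of an integral nodal cubic. At the node $(u,w)=(1,0)$, the equation of $A$ has a non-zero linear term in $t$. So $A$ is regular along $t=0$, and so is $C$, which is smooth over $A$. Since $B$ is geometrically integral, $A_0\otimes_kB$ is a domain. It follows that $\hat A$ and $\hat C$ are regular domains, of dimensions $2$ and $3$.

The map $k[[t,a,b]]\to\hat C$ given by $a\mapsto tx$ and $b\mapsto tu$ is injective, because $x$ and $u$ are algebraically independent modulo $t$. Put
$$C_1=C,\qquad C_2=k[[t,a,b]][x,y,u,w]\subset\hat C.$$
The two fields of theorem B are the fraction fields $K_1$ and $K_2$ of these rings. Both are contained in $\operatorname{Frac}\hat C$.

The construction combines known ingredients. A loop in the special fibre produces a function that is locally a square, as in the examples of [CPS]. Cup products of étale double covers of elliptic curves go back to Gabber and are used in [AS]. The invariant of paragraph 3.3 is the classical parity of a divisor on an oval of a real curve.

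### 3.2. Local isotropy

We use two results.

- ([CPS], theorem 3.1.) Over the function field of a curve over a complete discretely valued field of residue characteristic $\neq2$, a quadratic form of dimension $\geq3$ is isotropic if it is isotropic over the completions at all discrete valuations.
- ([Hu], theorem 1.1.) The same holds for forms of dimension $3$ over the fraction field of a two-dimensional normal excellent henselian local domain in which $2$ is invertible.

Every discrete valuation $\nu$ on a field containing a complete local domain $(D,\mathfrak n)$ of residue characteristic $0$, with $\mathfrak n\neq0$, is non-negative on $D$. Indeed, $1+\mathfrak n$ is divisible, so $\nu$ vanishes on it and $\nu(\mathfrak n)\geq0$. Applying this to $\pi c^j$, with $0\neq\pi\in\mathfrak n$ and $j$ large, gives $\nu(c)\geq0$ for all $c\in D$.

The functions $x$ and $x^2-1$ have no common zero, and their product is a square in $B$. They therefore define a class $\chi\in H^1_{\text{ét}}(C,\mathbb Z/2)$. In the same way, $u$ and $(u-1)^2-t$ define a class $\chi'$. Let $\alpha\in\operatorname{Br}C$ be the image of $\chi\cup\chi'$. Over any field it is the class of a quaternion algebra, and over $K_1$ it equals $(x,u)$.

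**Lemma 3.1.** *Let $C\to L$ be a homomorphism to a field. Then $\alpha_L=0$ in each of the following cases:*

*(i) $t=0$ in $L$;*

*(ii) $L$ is complete for a discrete valuation $\nu$ that is non-negative on $k[[t]]$, and $\nu(t)>0$, $\nu(u)<0$ or $\nu(x)<0$.*

*Proof.* In case (i), either $u=1$ or $(u-1)^2-t$ is a non-zero square. So $\chi'_L=0$.

In case (ii) we use Hensel's lemma.

- If $\nu(x)<0$, then $x^2-1$ is a non-zero square, so $\chi_L=0$.
- If $\nu(u-1)>0$, then $u$ is a non-zero square, so $\chi'_L=0$.
- In the remaining cases $\nu(t)>2\nu(u-1)$. Then $(u-1)^2-t$ is a non-zero square, so $\chi'_L=0$. ∎

**Proposition 3.2.** *For $j=1,2$, the form $q_N$ is isotropic over the completion of $K_j$ at every discrete valuation.*

*Proof.* The subform $\langle1,-x,xu\rangle$ of $q_N$ is isotropic exactly when $(x,u)$ splits. So it suffices to prove the first of the following assertions for $\mathfrak p=0$. We prove both by descending induction on the prime $\mathfrak p$ of $C_j$.

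(a) If $t\notin\mathfrak p$, then $\alpha$ vanishes over the completion of $\kappa(\mathfrak p)$ at every discrete valuation.

(b) If $\mathfrak p\neq0$, then $\alpha$ vanishes over $\kappa(\mathfrak p)$.

For (a), let $\nu$ be such a valuation. It is non-negative on the image of $k[[t]]$, and on that of $k[[t,a,b]]$ if $j=2$. By lemma 3.1 we may assume that $\nu(x)\geq0$ and $\nu(u)\geq0$. Then $\nu$ is non-negative on $C_j/\mathfrak p$, and its centre is a prime $\mathfrak p'\supsetneq\mathfrak p$. By (b) for $\mathfrak p'$, the class $\alpha$ vanishes over the residue field of $\nu$. It therefore vanishes over the complete valuation ring.

For (b), lemma 3.1(i) lets us assume that $t\notin\mathfrak p$. The ring $C_1[1/t]$ is that of a surface over $k((t))$, and $C_2[1/t]$ is finite over $k[[t,a,b]][1/t]$. So $\kappa(\mathfrak p)$ is of one of three types:

- a complete discretely valued field in which $t$ has positive valuation;
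- the function field of a curve over a finite extension of $k((t))$;
- the fraction field of a two-dimensional complete normal local domain.

In the first case we apply lemma 3.1(ii). In the other two, we apply (a) and the results recalled above to the conic attached to $\alpha$. ∎

### 3.3. A parity invariant

To prove anisotropy we may replace $k$ by a real closure, since this only enlarges $\hat C$. So assume that $k$ is real closed. The field $\mathcal R=\bigcup_jk((t^{1/j}))$ is then real closed, with $t>0$. We use elementary semi-algebraic geometry over $\mathcal R$, as in [BCR].

The curve $w^2=u((u-1)^2-t)$ is smooth over $\mathcal R$. Its $\mathcal R$-points with $0\le u\le1-\sqrt t$ form an oval $\Omega$.

The coordinates of a point $\omega\in\Omega$ are bounded by $1$, so they lie in some $k[[t^{1/j}]]$. Hence evaluation at $\omega$ extends to $\hat A$. Its kernel $\mathfrak p_\omega$ is a prime of height one that does not contain $t$. The quotients of $A$ by the powers of $\mathfrak p_\omega\cap A$ are finite over $k[[t]]$, so they are unchanged by completion. Therefore the valuation $\operatorname{ord}_\omega$ defined by $\mathfrak p_\omega$ restricts on $A$ to the usual order of vanishing at $\omega$.

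For a non-zero ideal $I\subset\hat A$, put
$$\delta(I)=\sum_{\omega\in\Omega}\operatorname{ord}_\omega(I)\ \in\ \mathbb Z/2.$$
The sum is finite, and $\delta(II')=\delta(I)+\delta(I')$. The ideal $\mathfrak q=(u,w)$ satisfies $\mathfrak q^2=(u)$, because $1-t$ is a unit. It vanishes on $\Omega$ only at the origin, and to order one. So $\delta(\mathfrak q)=1$.

**Lemma 3.3.** *Let $\varphi,\psi\in\hat A$.*

*(i) If $\varphi\neq0$, then $\delta((\varphi))=0$. Hence $\delta$ induces a homomorphism $\operatorname{Pic}\hat A\to\mathbb Z/2$.*

*(ii) If $0\le\psi(\omega)\le\varphi(\omega)$ for all $\omega\in\Omega$, then $\operatorname{ord}_\omega\psi\geq\operatorname{ord}_\omega\varphi$ for all $\omega\in\Omega$.*

*Proof.* We first show that every non-zero $\varphi\in\hat A$ is the product of an element of $A$ and an element of $1+t\hat A$. We may assume that $t\nmid\varphi$. Then $\hat A/(t,\varphi)$ is finite over $k$. So $\hat A/(\varphi)$ is finite over $k[[t]]$, and $A$ surjects onto it by Nakayama's lemma. Write
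$$\varphi=\varphi_1+t\gamma,\qquad\gamma=\gamma_1+\varphi\gamma_2,$$
with $\varphi_1,\gamma_1\in A$. Then $\varphi(1-t\gamma_2)=\varphi_1+t\gamma_1$ lies in $A$, as required.

For (i), we may now assume that $\varphi\in A$. This function changes sign on the oval $\Omega$ exactly at its zeros of odd order. There is an even number of sign changes.

For (ii), a non-zero element of $\hat A$ has only finitely many zeros on $\Omega$, so we may assume that $\varphi$ and $\psi$ are non-zero. Elements of $1+t\hat A$ take values between $1/2$ and $2$ on $\Omega$. After removing such factors, $\psi/\varphi$ is a rational function on the curve that is bounded on $\Omega$ outside a finite set. It therefore has no pole on $\Omega$. ∎

Let $E=\operatorname{Spec}B$. Each $P\in E(k)$ gives a surjection $\hat C\to\hat A$, written $c\mapsto c_P$. Its kernel is a prime of height one, and the kernels for distinct points are comaximal.

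**Lemma 3.4.** *For $\mathcal L\in\operatorname{Pic}\hat C$, the pull-back $\mathcal L_P\in\operatorname{Pic}\hat A$ does not depend on $P\in E(k)$.*

*Proof.* Since $t$ lies in the Jacobson radical of $\hat A$, the map $\operatorname{Pic}\hat A\to\operatorname{Pic}A_0$ is injective. So it suffices to show that $\operatorname{Pic}(A_0\otimes_kB)$ is generated by the images of $\operatorname{Pic}A_0$ and $\operatorname{Pic}B$.

The parametrization $u=s^2$, $w=s(s^2-1)$ gives
$$A_0\otimes_kB=\{p\in B[s]:\ p(1)=p(-1)\}.$$
As $B$ is regular, $\operatorname{Pic}B[s]=\operatorname{Pic}B$ and $B[s]^\times=B^\times$. The Mayer–Vietoris sequence for units and Picard groups ([Ba], chapter IX) then gives
$$\operatorname{Pic}(A_0\otimes_kB)=\operatorname{Pic}B\oplus B^\times.$$
The second summand records the unit used to glue $s=1$ to $s=-1$. The curve $E$ has a single point at infinity, so $B^\times=k^\times$. This summand therefore comes from $\operatorname{Pic}A_0$. ∎

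### 3.4. Global anisotropy

**Proposition 3.5.** *For every $N\geq1$, the form $q_N$ is anisotropic over $\operatorname{Frac}\hat C$, and hence over $K_1$ and $K_2$.*

*Proof.* Suppose that
$$X_1^2+\dots+X_N^2=x(Y^2-uZ^2)\tag{2}$$
with $X_1,\dots,X_N,Y,Z\in\hat C$ not all zero.

A non-zero $c\in\hat C$ satisfies $c_P\neq0$ for all but finitely many $P$, so it is non-zero at some point of $E(k)\times\Omega$. Hence a sum of squares in $\hat C$ vanishes only if every term does. It follows that $Y$ and $Z$ are not both zero, and the ideal
$$I=(Y)+Z\,\mathfrak q\hat C$$
is non-zero. Since $\hat C$ is regular, we can write $I=\mathcal L\cdot I'$, where $\mathcal L$ is an invertible ideal and $I'$ lies in no prime of height one.

For $P\in E(k)$ and $\omega\in\Omega$, the kernel of evaluation at $(P,\omega)$ is a prime of $\hat C$ of height at most two. If it contains $I'$, it is one of the finitely many minimal primes of $I'$, and this prime determines $P$. So, for all but finitely many $P$, the image $I_P$ of $I$ in $\hat A$ is non-zero and
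$$\delta(I_P)=\delta(\mathcal L_P).$$
By lemma 3.4, this number is the same for all these points $P$.

There are infinitely many points of $E(k)$ with $x(P)>0$, and infinitely many with $x(P)<0$. We compute $\delta(I_P)$ in the two cases, using that $u\geq0$ on $\Omega$ and that $(u)=\mathfrak q^2$.

- If $x(P)>0$, equation (2) gives $0\le uZ_P^2\le Y_P^2$ on $\Omega$. By lemma 3.3(ii), $\operatorname{ord}_\omega I_P=\operatorname{ord}_\omega Y_P$ for all $\omega$. Hence $\delta(I_P)=\delta((Y_P))=0$.
- If $x(P)<0$, equation (2) gives $0\le Y_P^2\le uZ_P^2$ on $\Omega$. So $\operatorname{ord}_\omega I_P=\operatorname{ord}_\omega(Z_P\mathfrak q)$ for all $\omega$. Hence $\delta(I_P)=\delta((Z_P))+\delta(\mathfrak q)=1$.

This is a contradiction. ∎

Propositions 3.2 and 3.5 prove theorem B.
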